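\documentclass[reprint,nofootinbib,amsmath,amssymb,aps,prl]{revtex4-1}

\usepackage{braket}

\def\Tr{\mbox{Tr}}
\newcommand{\Rp}{\mathbb{R}_{+}}
\newcommand{\Id}{\mathbb{I}}
\newcommand{\Wt}{\widetilde{W}}
\newcommand{\Pt}{\widetilde{\mathcal{P}}}

\begin{document}

\title{Quantum-heat statistics under adaptively timed projective measurements}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The quantum-heat absorbed by a repeatedly measured system is known to obey the Jarzynski equality when the waiting times are random but independent of the outcomes. Here both the waiting times and the number of measurements may depend in an arbitrary way on the previous readings. We prove that a terminating timing rule obeys the equality on every finite quantum system if and only if the rule, read from the last measurement to the first, is again causal. The same condition is equivalent to the rule being unable to cool any system in a Gibbs state. For an arbitrary rule, we determine the supremum of $\langle e^{-\beta Q_q}\rangle$ over all systems, and show that it is also the optimal prefactor in the exponential bound on heat emission. The admissible rules include outcome-controlled switching between quenched and annealed disorder, and stopping on the words of a bifix code. On a two-level system, admissible rules approach complete population inversion and absorb up to twice the infinite-temperature heat, while outcome-independent timing cannot exceed the factor $9/8$.
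\begin{description}
\item[PACS numbers]
05.70.Ln, 03.65.Ta, 05.40.-a
\end{description}
\end{abstract}

\maketitle

\section{I. Introduction}

Fluctuation relations constrain the energy exchanges of a quantum system without requiring any knowledge of its Hamiltonian~\cite{Esposito2009,Campisi2011}. They also apply to the energy supplied by a measurement apparatus, the \emph{quantum-heat} $Q_q$~\cite{Elouard2017}. If a system prepared at inverse temperature $\beta$ is measured projectively at prescribed times, one has the Jarzynski equality $\langle e^{-\beta Q_q}\rangle=1$~\cite{Campisi2010PRL,Campisi2011PRE}.

Gherardini \emph{et al.}~\cite{Gherardini2018} extended this equality to a fixed number of measurements separated by random waiting times, including quenched and annealed disorder. Their result rests on the unitality of the averaged evolution~\cite{Kafri2012,Rastegin2013,Albash2013}. It has since been tested experimentally~\cite{Hernandez2020} and complemented by the analysis of multi-level systems~\cite{Gherardini2021,Gherardini2022}. In these works the timing is independent of the outcomes. This excludes a detector whose dead time depends on what it has registered, or an observer who uses the data to decide when to stop.

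Such dependences are a form of feedback, for which the known relations contain a system-dependent correction. Examples are the efficacy of Refs.~\cite{Sagawa2010,Sagawa2012,Morikuni2011,Campisi2017}, the stochastic distinguishability at stopping times~\cite{Manzano2021}, and the time-reversed mean detection time recently obtained by Imparato for first-detection protocols~\cite{Imparato2026}. These identities leave open which timing rules need no correction on any system, and how large the correction can become for the other rules.

In this paper we answer both questions, for rules with arbitrary memory, arbitrary waiting time distributions and a possibly unbounded number of measurements. The Jarzynski equality holds universally precisely when the rule is causal in both directions of time. This class strictly contains the protocols of Ref.~\cite{Gherardini2018} and cannot be enlarged. For any rule, the supremum of $\langle e^{-\beta Q_q}\rangle$ over all systems is given by a recursion in which no Hamiltonian appears.

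Causality in both time directions is a postulate of Hardy's time-symmetric operational theories~\cite{Hardy2021}, and higher-order maps preserving all bistochastic or all Gibbs-preserving processes are studied in Refs.~\cite{Apadula2026,Milz2026}. It is also known that every causal sequence of responses can be produced by quantum instruments chosen freely for each setting~\cite{Fritz2010,Hoffmann2018}. Our situation is more constrained: the only setting is a waiting time, all the evolutions commute, the same projective measurement is repeated, and the initial state is thermal. The main technical step is to show that every causal response can still be approximated.

We proceed as follows. Adaptive protocols are defined in Section II. Section III contains the general results and their explicit form for two families of rules. In Section IV we show on a two-level system that the admissible rules transfer amounts of heat that no outcome-independent protocol can reach. Section V concludes, and the longer proofs are given in the Appendix.

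\section{II. Adaptive protocols}

We fix a finite alphabet $\mathcal{A}$ of symbols that a controller can read. A \emph{system} consists of a time-independent Hamiltonian $H$ on a Hilbert space of any finite dimension $N$, an observable $\mathcal{O}=\sum_k o_k\Pi_k$, and a readout assigning a symbol $\ell(k)\in\mathcal{A}$ to each outcome. The symbol may be the outcome itself or, for instance, the sign of $o_k$. We call a system \emph{simple} if $H$ is non-degenerate and all the projectors $\Pi_k$ have rank one, as in Ref.~\cite{Gherardini2018}. We set $\hbar=1$ and $\Rp=(0,\infty)$.

The system starts in the Gibbs state $\rho_\beta=e^{-\beta H}/Z$, and its energy $E$ is measured. The controller is not told this value. Then $\mathcal{O}$ is measured repeatedly. We denote by $a_j$ the $j$-th symbol and by $\tau_j\in\Rp$ the time between the measurements $j$ and $j+1$, during which the system evolves with $\mathcal{U}(\tau_j)=e^{-iH\tau_j}$. The delay before the first measurement of $\mathcal{O}$ is irrelevant, since the state is then stationary. Throughout, a word $a=a_1\cdots a_n$ of length $|a|=n\geq1$ is accompanied by a vector $\vec\tau\in\Rp^{n-1}$, and $\sum_a$ runs over the words of all lengths.

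A \emph{rule} specifies, as a measurable function of the record $(a,\vec\tau)$, the probability of stopping and the distribution of the next waiting time. When the controller stops, after a random number $M$ of measurements, the energy is measured again with result $E'$, and
\begin{equation}
Q_q=E'-E .
\end{equation}

A rule can be described without reference to any system, by feeding the controller with a word $a$. Let $R_a(d\vec\tau)$ be the probability that it reaches the measurement $|a|$ with waiting times in $d\vec\tau$. Let $W_a(d\vec\tau)$ be the probability that it does so and stops there. These measures satisfy, for $b\in\mathcal{A}$,
\begin{equation}\label{eq:causal}
\begin{gathered}
R_a=1\ \text{ if } |a|=1,\qquad R_{ab}\ \text{is independent of } b,\\
R_a=W_a+R_{ab}(\,\cdot\times\Rp).
\end{gathered}
\end{equation}
Conversely, any non-negative measures obeying (\ref{eq:causal}) define a rule, through their conditional distributions. We refer to the $W_a$ as the \emph{weights} of the rule.

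The state at the end of the protocol is given by the completely positive map
\begin{equation}\label{eq:Phi}
\Phi(\rho)=\sum_a\int W_a(d\vec\tau)\sum_{\vec k\in a}
\mathcal{V}(\vec k,\vec\tau)\,\rho\,\mathcal{V}^\dagger(\vec k,\vec\tau),
\end{equation}
where $\vec k\in a$ means that $\ell(k_j)=a_j$ for all $j$, and
\begin{equation}
\mathcal{V}(\vec k,\vec\tau)=\Pi_{k_n}\mathcal{U}(\tau_{n-1})\cdots\Pi_{k_2}\mathcal{U}(\tau_1)\Pi_{k_1}.
\end{equation}
The trace of $\Phi(\rho)$ is the probability that the protocol stops. Runs that never stop contribute zero to all averages. A rule is \emph{terminating} if $\Phi$ preserves the trace for every system. It is \emph{bounded} if $R_a=0$ for all sufficiently long words, in which case it is terminating. The protocols of Ref.~\cite{Gherardini2018} are the bounded rules for which $W_a$ is one and the same probability measure for all words of a given length $M$, and vanishes otherwise.

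\section{III. Statistics of the quantum-heat}

We write $\langle\cdot\rangle$ for the average over both outcomes and waiting times. In terms of the spectral projectors $\Theta_E$ of $H$, the quantum-heat distribution is
\begin{equation}\label{eq:PQ}
P(Q_q)=\sum_{E,E'}\delta(Q_q-E'+E)\frac{e^{-\beta E}}{Z}\Tr[\Theta_{E'}\Phi(\Theta_E)].
\end{equation}
Its characteristic function is $G(u)=\Tr[e^{iuH}\Phi(e^{-iuH}\rho_\beta)]$, so that
\begin{equation}\label{eq:G}
\langle e^{-\beta Q_q}\rangle=G(i\beta)=\Tr[\rho_\beta\Phi(\Id)].
\end{equation}

Let the superscript R reverse the order of a sequence, and define the \emph{mirror weights}
\begin{equation}
\Wt_a(d\vec\tau)\equiv W_{a^{\rm R}}(d\vec\tau^{\,\rm R}).
\end{equation}
Let also $\Pt_\sigma(a|\vec\tau)$ be the probability of reading $a$ with prescribed waiting times $\vec\tau$, when the system starts in a state $\sigma$ and evolves with $\mathcal{U}^\dagger$ in place of $\mathcal{U}$. The Kraus operator of this backward experiment for $(\vec k^{\rm R},\vec\tau^{\,\rm R})$ is $\mathcal{V}^\dagger(\vec k,\vec\tau)$. Hence
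\begin{equation}\label{eq:back}
\Tr[\sigma\Phi(\Id)]=\sum_a\int\Wt_a(d\vec\tau)\,\Pt_\sigma(a|\vec\tau).
\end{equation}
For $\sigma=\rho_\beta$ this is the known efficacy formula~\cite{Sagawa2010,Sagawa2012,Morikuni2011,Campisi2017} in the present notation. Our aim is to eliminate the system from it.

\subsection{Range of the exponential average}

A \emph{response} $f$ is a deterministic and causal way of answering the waiting times. It consists of a symbol $f_1$ and of Borel functions $f_j(\tau_1,\ldots,\tau_{j-1})\in\mathcal{A}$, $j\geq2$. Let $\chi_f(a|\vec\tau)$ be $1$ if $a_j=f_j(\tau_1,\ldots,\tau_{j-1})$ for all $j\leq|a|$, and $0$ otherwise. We define
\begin{equation}\label{eq:gamma}
\begin{gathered}
\Gamma(f)\equiv\sum_a\int\Wt_a(d\vec\tau)\,\chi_f(a|\vec\tau),\\
\gamma_+\equiv\sup_f\Gamma(f),\qquad\gamma_-\equiv\inf_f\Gamma(f).
\end{gathered}
\end{equation}
The numbers $\gamma_\pm\in[0,\infty]$ depend only on the rule. A recursion for $\gamma_+$, and for $\gamma_-$ if the rule is bounded, is given in Appendix A2.

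\emph{Result 1. For every rule and every fixed $\beta>0$,}
\begin{equation}\label{eq:sup}
\sup_{\rm systems}\langle e^{-\beta Q_q}\rangle=\gamma_+ .
\end{equation}
\emph{If the rule is bounded, the infimum is $\gamma_-$. Moreover, $\gamma_+$ is the smallest prefactor for which}
\begin{equation}\label{eq:tail}
{\rm Prob}(Q_q\leq-x)\leq\gamma_+e^{-\beta x}
\end{equation}
\emph{holds for all systems and all $\beta,x>0$. These statements remain true if only simple systems are allowed.}

To obtain the bounds, note that summing $\Pt_\sigma(a|\vec\tau)$ over the last symbol removes the dependence on the last waiting time. Thus $\Pt_\sigma$ is a product of conditional probabilities for each $a_j$, given the earlier symbols and $\tau_1,\ldots,\tau_{j-1}$. We can sample these in turn with independent uniform random numbers, drawn in advance. Once these numbers are fixed the symbols form a response, so that $\Pt_\sigma$ is an average of functions $\chi_f$. All terms in (\ref{eq:back}) being non-negative, we may exchange the order of integration and find
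\begin{equation}\label{eq:bounds}
\gamma_-\leq\Tr[\sigma\Phi(\Id)]\leq\gamma_+
\end{equation}
for every state $\sigma$. Equation (\ref{eq:tail}) then follows from Markov's inequality. The substance of Result 1 is that these bounds are optimal. This is proved in Appendix A1, where we construct a simple system whose ground state imitates any given response.

\subsection{Fluctuation relation}

We call a rule \emph{two-way} if its mirror weights $\Wt_a$ are the weights of some rule, which we call a mirror rule. In other words, a causal controller fed with the reversed word can produce the reversed schedule with the same probability. The mirror rule need not coincide with the original one. We can now state the main result.

\emph{Result 2. For a terminating rule the following are equivalent:}
\begin{enumerate}
\item[(i)] \emph{the rule is two-way;}
\item[(ii)] \emph{$\langle e^{-\beta Q_q}\rangle=1$ for every system and every $\beta>0$;}
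\item[(iii)] \emph{for one value of $\beta>0$, $\langle e^{-\beta Q_q}\rangle=1$ for every simple system;}
\item[(iv)] \emph{$\langle Q_q\rangle\geq0$ for every simple system and every $\beta>0$;}
\item[(v)] $\gamma_+=1$.
\end{enumerate}

Assume (i). The right-hand side of (\ref{eq:back}) is then the probability that the mirror rule stops in the backward experiment. It is at most $1$ for every $\sigma$, whence $\Phi(\Id)\leq\Id$. Since the forward protocol stops, $\Tr\,\Phi(\Id)=N$. Therefore $\Phi(\Id)=\Id$, and (ii) follows from (\ref{eq:G}).

Statement (ii) contains (iii), and gives (iv) by Jensen's inequality. By Result 1, (iii) implies (v). Next, taking $\sigma=\Id/N$ in (\ref{eq:bounds}) shows that $\gamma_+\geq1$ for any terminating rule. If $\gamma_+>1$, Appendix A1 provides a simple system and a $\beta>0$ with $\langle Q_q\rangle<0$, so that (iv) also implies (v). Finally, we show in Appendix A2 that any rule is two-way if and only if $\gamma_+\leq1$. Thus (v) implies (i), and the proof is complete.

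The first step used termination only on the system at hand. A two-way rule therefore obeys the equality on every system on which it stops with probability one. In that case the map (\ref{eq:Phi}) of the mirror rule, run with $\mathcal{U}^\dagger$, is the adjoint of $\Phi$ and preserves the trace. Denoting its heat distribution by $\widetilde P$, Eq.~(\ref{eq:PQ}) yields the detailed relation
\begin{equation}
P(Q_q)=e^{\beta Q_q}\widetilde P(-Q_q),
\end{equation}
again without any correction term.

\subsection{Fixed number of measurements}

If $M$ is fixed, the weights with $|a|=M$ are probability measures and the others vanish. By (\ref{eq:causal}), such a family comes from a rule exactly when the marginal of $(\tau_1,\ldots,\tau_j)$ depends only on $a_1,\ldots,a_j$, for every $j$. Applied to $\Wt_a$, the same condition says that the marginal of $(\tau_i,\ldots,\tau_{M-1})$ under $W_a$ depends only on $a_{i+1},\ldots,a_M$. Combining the two, we obtain an explicit criterion:

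\emph{For fixed $M$, the Jarzynski equality holds on every system if and only if, under $W_a$, the law of each block $(\tau_i,\ldots,\tau_j)$ depends only on the symbols $a_{i+1},\ldots,a_j$ read strictly inside the block.}

The result of Ref.~\cite{Gherardini2018} is the case with no dependence at all. Taking $i=j$, we see that the law of each single waiting time must be the same for all words. In particular, a deterministic rule with fixed $M$ is two-way only if it ignores the outcomes.

The outcomes may, however, control the \emph{correlations} of the waiting times. Let $\tau_1$ have a law $p$, and draw each later $\tau_j$ from a Markov kernel $T_{a_j}(\tau_{j-1},\cdot)$, where all the kernels $T_b$ leave $p$ invariant. The criterion is then satisfied. For example, the controller may repeat the previous waiting time after one symbol and draw a fresh one after another. Switching in this way between quenched and annealed disorder leaves the equality exact.

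Suppose instead that $\tau_j$ has a density $p_{a_j}$, as for an outcome-dependent dead time. Then $\Wt_a$ has density $\prod_jp_{a_{j+1}}(\tau_j)$. A response chooses $a_{j+1}$ knowing $\tau_j$, so that each factor can be optimized separately:
\begin{equation}\label{eq:leak}
\gamma_+=\left[\int\max_bp_b(\tau)\,d\tau\right]^{M-1},
\end{equation}
and likewise for $\gamma_-$ with the minimum. The logarithm of the bracket is the maximal leakage~\cite{Issa2020} from the symbol to the waiting time. For two symbols whose densities are at total variation distance $D$, we get the optimal bounds
\begin{equation}
(1-D)^{M-1}\leq\langle e^{-\beta Q_q}\rangle\leq(1+D)^{M-1}.
\end{equation}

\subsection{Outcome-dependent stopping}

Let now the waiting times form a stationary sequence drawn in advance, which covers the fixed, quenched and annealed cases. The controller stops when the word read so far belongs to a set $X$, in which no word is a proper prefix of another.

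By stationarity, the laws of the reversed vectors $\vec\tau^{\,\rm R}$ are the marginals of a single random sequence. Thus $\Gamma(f)$ is the mean number of prefixes of the response that lie in $X^{\rm R}$. Since a response can spell any prescribed word,
\begin{equation}\label{eq:suffix}
\gamma_+=\sup_a\ \#\{\text{suffixes of $a$ that belong to $X$}\}.
\end{equation}
Therefore \emph{a terminating stopping rule obeys the Jarzynski equality on every system if and only if no word of $X$ is a proper suffix of another}. Sets that are both prefix-free and suffix-free are known as bifix codes~\cite{Berstel2010}. Their relation to the preservation of stationarity in classical coding is studied in Ref.~\cite{Debowski2010}.

For first detection one has $X=\{1,01,001,\ldots\}$ and $\gamma_+=\infty$. Hence the exponential average of the measurement energy computed in Ref.~\cite{Imparato2026} admits no system-independent bound. By contrast, the classical example~\cite{Berstel2010}
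\begin{equation}\label{eq:nine}
\begin{split}
X=\{&01,\,000,\,100,\,110,\,111,\\
&0010,\,0011,\,1010,\,1011\}
\end{split}
\end{equation}
is a bifix code. The corresponding protocol stops after two, three or four measurements, according to the data, and obeys the equality on every system.

A second example, a group code in the terminology of Ref.~\cite{Berstel2010}, will be used in Section IV. Take $\mathcal{A}=\{+1,-1\}$ and an integer $K\geq2$. The \emph{counter rule} stops at the first $n\geq1$ such that
\begin{equation}\label{eq:counter}
S_n\equiv a_1+\cdots+a_n\ \text{ is a multiple of } K .
\end{equation}
If a proper suffix of a stopping word had a sum divisible by $K$, so would the remaining prefix, which is impossible. The rule is therefore two-way. It is also terminating. Indeed, for the input $\Id/N$ the unstopped symbols form a stationary sequence, and so does $S_n$ modulo $K$ after adding an independent uniform offset. By Poincar\'e recurrence this sequence returns to its initial value with probability one. The conclusion extends to every input $\rho$, because $\rho\leq\Id$.

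\subsection{Mean duration}

Bounded two-way rules obey a second universal law, derived in Appendix A3. Let $0$ be any fixed symbol, and $0^n$ the word that repeats it $n$ times.

\emph{Result 3. For a bounded two-way rule, any system at $\beta=0$, and any Borel function $g\geq0$,}
\begin{equation}\label{eq:duration}
\Big\langle\sum_{j<M}g(\tau_j)\Big\rangle=\sum_n\int W_{0^n}(d\vec\tau)\sum_{j<n}g(\tau_j).
\end{equation}

At infinite temperature, then, the mean number of measurements and the mean duration do not depend on $H$ or $\mathcal{O}$, and for a deterministic rule $\langle M\rangle$ is an integer. For the code (\ref{eq:nine}), $\langle M\rangle=3$. For pure stopping rules this is the classical theorem that the average length of a finite maximal bifix code equals its degree~\cite{Berstel2010,Berstel2012}. Equation (\ref{eq:duration}) extends it to randomized rules with outcome-dependent waiting times. It may be compared with the quantization of mean return times~\cite{Kac1947,Grunbaum2013}.

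\section{IV. Quantum-heat absorbed by a two-level system}

We now show that two-way rules produce heat statistics which are not mixtures of outcome-independent ones. Let $H=\omega\sigma_z$ with $\omega>0$, let $\mathcal{O}=\cos\theta\,\sigma_z+\sin\theta\,\sigma_x$ with $0<\theta<\pi/2$, and let the controller read the outcomes $\pm1$. Two consecutive outcomes differ with probability
\begin{equation}
\nu(\tau)=\sin^2\theta\,\sin^2(\omega\tau).
\end{equation}

The rules considered below are invariant under a global sign change of the symbols. Hence the probability $\varphi$ that $a_M=-a_1$ does not depend on $a_1$. One has $\langle a_1\rangle=-\cos\theta\tanh(\beta\omega)$ and $\langle a_M\rangle=(1-2\varphi)\langle a_1\rangle$, and the final mean energy is $\omega\cos\theta\,\langle a_M\rangle$. Thus
\begin{equation}\label{eq:mean}
\langle Q_q\rangle=Q_\infty\left[1-(1-2\varphi)\cos^2\theta\right],
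\end{equation}
where $Q_\infty\equiv\omega\tanh(\beta\omega)$ is the heat needed to reach infinite temperature. A unital channel cannot lengthen the Bloch vector, so it transfers at most $2Q_\infty$. This value corresponds to the exchange of the two populations.

\subsection{Outcome-independent timing}

If $M$ and the waiting times are drawn in advance, with any joint distribution, $1-2\varphi$ is an average of products of factors $1-2\nu(\tau_j)\in[\cos2\theta,1]$. Each product is at least $\min\{0,\cos2\theta\}$. With $y=\cos^2\theta$ one has $\cos^2\theta\cos2\theta=y(2y-1)\geq-1/8$, and therefore
\begin{equation}\label{eq:98}
\langle Q_q\rangle\leq\tfrac98\,Q_\infty .
\end{equation}
For $\theta\leq\pi/4$ the products are non-negative, and the heat cannot even exceed $Q_\infty$.

\subsection{Counter rule}

\subsubsection{Fixed waiting times}

Let $\nu=\nu(\tau)>0$, and suppose that $a_1=+1$. The sum $S_n$ moves by unit steps until it reaches either $0$, with last symbol $-1$, or $K$, with last symbol $+1$. The conditional mean of $a_{n+1}$ is $(1-2\nu)a_n$. Hence $S_n+c\,a_n$, with $c=(1-2\nu)/(2\nu)$, is a martingale, bounded up to the stopping time. Optional stopping gives $1+c=-c\varphi+(K+c)(1-\varphi)$, that is,
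\begin{equation}\label{eq:phi}
\varphi=\varphi_K(\nu)\equiv\frac{\nu(K-1)}{1+\nu(K-2)} .
\end{equation}
The chain $(S_n\bmod K,a_n)$ is irreducible, and its invariant law is uniform. Kac's lemma~\cite{Kac1947} states that the mean return time to a set is the inverse of its invariant probability. Together with the sign symmetry, this gives $\langle M\rangle=K$ at any temperature.

For instance, $\theta=\pi/4$ and $\omega\tau=\pi/2$ give $\nu=1/2$ and
\begin{equation}
\langle Q_q\rangle=\left(\frac32-\frac1K\right)Q_\infty .
\end{equation}
Three measurements on average thus suffice to exceed (\ref{eq:98}), while $\langle e^{-\beta Q_q}\rangle=1$ holds exactly.

\subsubsection{Quenched and annealed disorder}

Let an overline denote the average over the law of $\tau$. For annealed disorder the sign changes are independent, each with probability $\overline{\nu}$, so that $\varphi=\varphi_K(\overline{\nu})$. For quenched disorder $\varphi=\overline{\varphi_K(\nu)}$. Here we use that (\ref{eq:phi}) also holds at $\nu=0$. Since $\varphi_K$ is concave,
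\begin{equation}
\langle Q_q\rangle^{\rm(an)}\geq\langle Q_q\rangle^{\rm(qu)}
\end{equation}
for every $K$ and every waiting time distribution. This is the counterpart of the comparison made at fixed $M$ in Ref.~\cite{Gherardini2018}.

\subsection{The $K\rightarrow\infty$ limit}

For $\nu>0$, Eq.~(\ref{eq:phi}) gives $\varphi\to1$ as $K\to\infty$, and
\begin{equation}
\langle Q_q\rangle\longrightarrow(1+\cos^2\theta)\,Q_\infty .
\end{equation}
A long predetermined sequence of the same measurements would instead give $Q_\infty$~\cite{Gherardini2018,Gherardini2021}. Taking $\theta\to0$ afterwards, we reach $2Q_\infty$. Two-way rules therefore approach the largest heat allowed by unitality, using a single observable close to the Hamiltonian.

\section{V. Conclusions}

We have determined how far the quantum-heat Jarzynski equality is robust against changes in the timing of the measurements. What it requires is causality of the timing rule in both directions, a weaker condition than independence of the outcomes. Every terminating rule without this property cools some system at some temperature. The supremum of its exponential average is $\gamma_+$, which can be computed from the rule alone.

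The necessity and optimality statements concern the class of all finite systems, and the systems that we use to prove them are large. On a particular system the equality may also hold for rules that are not two-way. Our results imply $\beta\langle Q_q\rangle\geq-\ln\gamma_+$ for terminating rules, but we do not claim that this bound on the mean is optimal. The best bound on the mean, and the range of $\langle e^{-\beta Q_q}\rangle$ at a given dimension, remain to be determined.

\appendix

\section{Appendix}

\section{A1. A system that imitates a given response}

Fix a rule, a response $f$, an integer $m\geq2$ and $\varepsilon>0$. We construct a finite-dimensional Hilbert space with a unit vector $\ket{e}$, a non-degenerate Hamiltonian $H'\geq0$ on the orthogonal complement of $\ket{e}$, and a measurement basis $\{\ket{\alpha_k}\}$ with its readout. They will satisfy $|\langle e|\alpha_k\rangle|^2\leq\varepsilon$ for all $k$. In addition, for \emph{every} $\Delta>0$, the simple system with
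\begin{equation}\label{eq:HDelta}
H=H'-\Delta\ket{e}\bra{e}
\end{equation}
will satisfy
\begin{equation}\label{eq:imitate}
\sum_{|a|\leq m}\int\Wt_a(d\vec\tau)\,\big|\Pt_e(a|\vec\tau)-\chi_f(a|\vec\tau)\big|\leq\varepsilon,
\end{equation}
where $\Pt_e$ refers to $\sigma=\ket{e}\bra{e}$.

For $\vec\tau\in\Rp^{m-1}$, let $F(\vec\tau)$ be the probability that the first $m$ symbols of the backward experiment started in $\ket{e}$ all agree with $f$. Then $|\Pt_e-\chi_f|\leq1-F$ for every word of length at most $m$. Extend each $\Wt_a$ with $|a|\leq m$ to $\Rp^{m-1}$ by setting the missing times equal to $1$, and let $\mu$ be the sum of these finitely many measures. To prove (\ref{eq:imitate}), it suffices to achieve
\begin{equation}\label{eq:goal}
\int(1-F)\,d\mu\leq\varepsilon .
\end{equation}

\subsubsection{Reduction to a finite resolution}

By Lusin's theorem, there is a compact set $C\subset\Rp^{m-1}$, whose complement has $\mu$-measure at most $\varepsilon/2$, on which $f_2,\ldots,f_m$ are continuous. Let $C_{j,b}$ be the projection of $\{\vec\tau\in C:f_j=b\}$ onto the first $j-1$ coordinates. For each $j$ these sets are compact. They are also disjoint, because $f_j$ depends only on those coordinates. Choose $\delta>0$ and $\Lambda>2\delta$ such that, for each $j$, they are at least $2\delta$ apart in the maximum norm, and $C\subset[\delta,\Lambda-\delta]^{m-1}$.

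Set $\hat f_1=f_1$. For $j\geq2$, define $\hat f_j$ on $\mathbb{R}^{j-1}$ as $b$ at distance less than $\delta$ from $C_{j,b}$, and as a fixed symbol elsewhere. Then
\begin{equation}\label{eq:robust}
\hat f_j(t_1,\ldots,t_{j-1})=f_j(\tau_1,\ldots,\tau_{j-1})
\end{equation}
whenever $\vec\tau\in C$ and $|t_i-\tau_i|<\delta$ for all $i<j$.

\subsubsection{A single clock}

We use the quantum clock of Ref.~\cite{Peres1980}, with sites $\ket{s}$, $s=0,\ldots,L-1$, and tick $\eta=\Lambda/L$. Its Hamiltonian $h$ has eigenvectors $L^{-1/2}\sum_se^{-2\pi irs/L}\ket{s}$ and eigenvalues $2\pi r/\Lambda$, with $r=0,\ldots,L-1$. Summing a geometric series, we find
\begin{align}
c_s(\tau)&\equiv|\bra{s}e^{ih\tau}\ket{0}|^2=\Big|\frac1L\sum_re^{2\pi ir(\tau-\eta s)/\Lambda}\Big|^2\nonumber\\
&\leq\frac{1}{L^2\sin^2[\pi(\tau-\eta s)/\Lambda]} .
\end{align}
For $\tau\in[\delta,\Lambda-\delta]$ one always has $|\tau-\eta s|\leq\Lambda-\delta$. Therefore
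\begin{equation}\label{eq:clock}
\sum_{s:\,|\tau-\eta s|\geq\delta}c_s(\tau)\leq\zeta\equiv\frac{1}{L\sin^2(\pi\delta/\Lambda)},
\end{equation}
and the site $s=0$ is included in this sum. We take $L$ large enough that $\zeta<1$.

\subsubsection{A tree of clocks}

We arrange many clocks so that each measurement, with high probability, reads one clock and starts new ones. Fix an integer $J$. A node of depth $j$, $0\leq j\leq m-1$, is a sequence $v=(i_1,s_1,\ldots,i_j,s_j)$ with entries $i\in\{1,\ldots,J\}$ and $s\in\{1,\ldots,L-1\}$. The root, of depth zero, is represented by $\ket{e}$.

To each node $v$ of depth at most $m-2$ we attach $J$ clocks, with sites $\ket{v,i,s}$, $s=0,\ldots,L-1$. The sites with $s\neq0$ represent the children of $v$. The vector $\ket{e}$ and all the sites form an orthonormal basis of the Hilbert space, and $H'$ acts as $h$ on each clock.

The \emph{cell} of a node $v$ of depth at most $m-2$ is
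\begin{equation}
\mathcal{B}_v={\rm span}\{\ket{v},\ket{v,1,0},\ldots,\ket{v,J,0}\},
\end{equation}
while at depth $m-1$ it is the span of $\ket{v}$ alone. Every site, as well as $\ket{e}$, lies in exactly one cell. The cells thus form an orthogonal decomposition of the space. In each cell we take the discrete Fourier basis of the listed vectors, and these bases together form $\{\ket{\alpha_k}\}$. In particular, $|\langle e|\alpha_k\rangle|^2\leq1/(J+1)$. All the outcomes in the cell of a node of depth $j$ receive the symbol $\hat f_{j+1}(\eta s_1,\ldots,\eta s_j)$.

Consider the backward experiment started in $\ket{e}$. The first outcome lies in the root cell and has the symbol $f_1$. Suppose now that an outcome lies in $\mathcal{B}_v$, with $v$ of depth at most $m-2$. The state then has weight $1/(J+1)$ on each $\ket{v,i,0}$, and these components evolve within their own clocks. The remaining component, along $\ket{v}$, stays in the clock containing it, or only acquires a phase if $v$ is the root. It never overlaps the cells of the children of $v$. After a time $\tau$, the next outcome therefore lies in $\mathcal{B}_{(v,i,s)}$ with probability exactly $c_s(\tau)/(J+1)$, for each $i$ and each $s\neq0$.

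If every step leads to a child with $|\eta s_j-\tau_j|<\delta$, all the symbols agree with $f$ by (\ref{eq:robust}). Using (\ref{eq:clock}), we obtain for $\vec\tau\in C$
\begin{equation}\label{eq:Fbound}
F(\vec\tau)\geq\left[\frac{J}{J+1}(1-\zeta)\right]^{m-1},
\end{equation}
independently of $\Delta$.

It remains to lift the degeneracy of $H'$. We add to it a non-negative operator of norm at most $\xi$, diagonal in one of its eigenbases, so that all eigenvalues become distinct. For $\vec\tau\in C$ this changes each propagator by at most $\xi\Lambda$ in norm, and hence $F$ by at most $2m\xi\Lambda$, again for all $\Delta$. For large $J$ and $L$ and small $\xi$, the integral of $1-F$ over $C$ is at most $\varepsilon/2$, and $1/(J+1)\leq\varepsilon$. This proves (\ref{eq:goal}). Note that $N$ and $\|H'\|$ do not depend on $\Delta$.

\subsubsection{Optimality of the bounds}

Let $\Gamma_m(f)$ be the sum in (\ref{eq:gamma}) restricted to $|a|\leq m$, so that $\gamma_+=\sup_{f,m}\Gamma_m(f)$. The longer words give non-negative contributions to (\ref{eq:back}). Hence (\ref{eq:imitate}) implies
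\begin{equation}\label{eq:ee}
\bra{e}\Phi(\Id)\ket{e}\geq\Gamma_m(f)-\varepsilon\quad\text{for all }\Delta>0 .
\end{equation}
The Gibbs weight of $\ket{e}$ is at least $1-Ne^{-\beta\Delta}$, and $0\leq\Phi(\Id)\leq N\Id$. By (\ref{eq:G}), therefore,
\begin{equation}
\big|\langle e^{-\beta Q_q}\rangle-\bra{e}\Phi(\Id)\ket{e}\big|\leq N^2e^{-\beta\Delta}.
\end{equation}
Letting $\Delta\to\infty$ at fixed $\beta$, and then optimizing over $\varepsilon$, $m$ and $f$, we obtain (\ref{eq:sup}). For a bounded rule and large $m$ no word is omitted, so that also $\bra{e}\Phi(\Id)\ket{e}\leq\Gamma(f)+\varepsilon$. The infimum is then $\gamma_-$.

We turn to the prefactor in (\ref{eq:tail}). Every transition from an eigenstate of $H'$ to $\ket{e}$ has $Q_q\leq-\Delta$. The output of $\Phi$ is diagonal in the measurement basis, whence $\bra{e}\Phi(\ket{e}\bra{e})\ket{e}\leq\varepsilon$. Subtracting this from (\ref{eq:ee}) and using $Z\leq e^{\beta\Delta}+N$, we get
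\begin{equation}
e^{\beta\Delta}\,{\rm Prob}(Q_q\leq-\Delta)\geq\frac{e^{-\beta\|H'\|}\,[\Gamma_m(f)-2\varepsilon]}{1+Ne^{-\beta\Delta}} .
\end{equation}
The right-hand side tends to $\Gamma_m(f)-2\varepsilon$ if first $\Delta\to\infty$ and then $\beta\to0$. No prefactor smaller than $\gamma_+$ is thus possible, which completes the proof of Result 1.

\subsubsection{Cooling}

Let the rule be terminating, with $\gamma_+>1$. Choose $f$, $m$ and $\varepsilon$ such that $\kappa\equiv\Gamma_m(f)-\varepsilon-1>0$. The mean quantum-heat is $\Tr[H(\Phi(\rho_\beta)-\rho_\beta)]$. At $\beta=0$, Eqs.~(\ref{eq:HDelta}) and (\ref{eq:ee}) give
\begin{equation}
N\langle Q_q\rangle=\Tr[H(\Phi(\Id)-\Id)]\leq-\kappa\Delta+N\|H'\| ,
\end{equation}
which is negative for large $\Delta$. Fix such a $\Delta$. Since $\Phi$ does not depend on $\beta$, the mean is continuous in $\beta$ and stays negative for small $\beta>0$.

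\section{A2. Recursion for $\gamma_+$ and construction of the mirror rule}

\subsubsection{Recursion}

Choose a probability measure $\lambda$ on infinite sequences of waiting times such that every $\Wt_a$ has a density $w_a$ with respect to $\lambda_{|a|-1}$, where $\lambda_n$ is the marginal of the first $n$ times. A normalized countable mixture of the $\Wt_a$, each extended by times equal to $1$, has this property. (If all the weights vanish, any $\lambda$ will do.) Let $\mathbb{E}$ be the expectation under $\lambda$. Set $Y^{(m)}_a=0$ for $|a|>m$, and for $|a|=n\leq m$ define
\begin{equation}\label{eq:rec}
Y^{(m)}_a=w_a+\mathbb{E}\Big[\max_bY^{(m)}_{ab}\,\Big|\,\tau_1,\ldots,\tau_{n-1}\Big].
\end{equation}
This is standard dynamic programming. A similar optimization over causal trees defines the worst-case contextual Shtarkov sum of Ref.~\cite{Liu2024}.

Given a response $f$, let $a(n)$ be the word formed by its first $n$ symbols. It is a function of $\tau_1,\ldots,\tau_{n-1}$, so that (\ref{eq:rec}) implies
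\begin{equation}
\mathbb{E}\,Y^{(m)}_{a(n)}\geq\mathbb{E}\,w_{a(n)}+\mathbb{E}\,Y^{(m)}_{a(n+1)} .
\end{equation}
Equality holds if $f_{n+1}$ selects the first maximizing symbol in (\ref{eq:rec}). This choice is allowed, since $Y^{(m)}_{ab}$ depends only on $\tau_1,\ldots,\tau_n$. Summing over $n\leq m$, we find $\max_f\Gamma_m(f)=\max_{b\in\mathcal{A}}Y^{(m)}_b$.

The functions $Y^{(m)}_a$ increase with $m$. By monotone convergence their limits $Y_a$ satisfy (\ref{eq:rec}) for all words, and
\begin{equation}\label{eq:gammaY}
\gamma_+=\max_{b\in\mathcal{A}}Y_b .
\end{equation}
For a bounded rule, the same argument with minima gives $\gamma_-$.

\subsubsection{Mirror rule}

If the rule is two-way, $\Gamma(f)$ is the probability that the mirror rule stops when it is answered by $f$. Hence $\gamma_+\leq1$.

Conversely, let $\gamma_+\leq1$. Define the measures $B_a=1$ for $|a|=1$ and $B_{ab}=(\max_{b'}Y_{ab'})\,\lambda_{|a|}$, the latter being independent of $b$. Equations (\ref{eq:rec}) and (\ref{eq:gammaY}) give, for every word,
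\begin{equation}\label{eq:super}
B_a\geq Y_a\,\lambda_{|a|-1}=\Wt_a+B_{ab}(\,\cdot\times\Rp).
\end{equation}
In particular, all the $B_a$ are finite. We assign the excess in (\ref{eq:super}) to a branch that never stops. Namely, we set $\widetilde R_a=1$ for $|a|=1$ and
\begin{equation}
\widetilde R_{ab}=B_{ab}+\big[\widetilde R_a-\Wt_a-B_{ab}(\,\cdot\times\Rp)\big]\otimes\delta_1 ,
\end{equation}
where $\delta_1$ is the point mass at $\tau=1$. By induction, $\widetilde R_a\geq B_a$ and the bracket is a non-negative measure. The pair $(\widetilde R,\Wt)$ satisfies (\ref{eq:causal}), so the rule is two-way.

\section{A3. Derivation of the mean duration}

Let the rule be two-way, with $R_a=0$ for $|a|>m$. We first check that the mirror rule is bounded too. When fed with independent uniform symbols, it stops within $m$ steps with probability $\sum_{|a|\leq m}|\mathcal{A}|^{-|a|}\int\Wt_a(d\vec\tau)$. This equals the same quantity for the original rule, namely $1$. Since every word has positive probability, $\widetilde R_a=0$ for $|a|>m$.

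For a word $v$, let $v'$, $v''$ and $v'''$ be obtained by replacing with $0$ its first symbol, its last symbol, and both, respectively. For $l,r\geq0$ we define the signed measure
\begin{equation}
\begin{split}
D_{l,v,r}={}&W_{0^lv0^r}-W_{0^lv'0^r}\\
&-W_{0^lv''0^r}+W_{0^lv'''0^r}.
\end{split}
\end{equation}
For $|a|=n$ one has
\begin{equation}\label{eq:tele}
W_a=W_{0^n}+\sum_{1\leq i\leq j\leq n}D_{i-1,\,a_i\cdots a_j,\,n-j}.
\end{equation}
Indeed, the sum over $j$ telescopes to $W_{0^{i-1}a_i\cdots a_n}-W_{0^ia_{i+1}\cdots a_n}$, and the sum over $i$ telescopes in turn.

Let $\mathcal{P}(a|\vec\tau)$ be the forward probability of $a$, for prescribed waiting times and input $\Id/N$. Unread measurements preserve both the trace and this input. Summing $\mathcal{P}$ over the first or the last symbol therefore deletes that symbol, together with the adjacent waiting time.

By monotone convergence we may take $g$ bounded, and we write $g(\vec\tau)=\sum_jg(\tau_j)$. The left-hand side of (\ref{eq:duration}) is $\sum_a\int W_a(d\vec\tau)\mathcal{P}(a|\vec\tau)g(\vec\tau)$. We insert (\ref{eq:tele}) and sum over the symbols on which each term does not depend. The terms $W_{0^n}$ give the right-hand side of (\ref{eq:duration}). The remainder is the finite sum
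\begin{equation}\label{eq:rem}
\sum_{l,v,r}\int dD_{l,v,r}\,\mathcal{P}(v|\vec\tau_v)\big[g(\vec\tau_<)+g(\vec\tau_v)+g(\vec\tau_>)\big],
\end{equation}
where $\vec\tau_<$, $\vec\tau_v$ and $\vec\tau_>$ are the $l$ times before $v$, the times inside $v$, and the $r$ times after $v$.

Since the rule is bounded, iterating (\ref{eq:causal}) shows that the measures $W_{a0^r}$, integrated over their last $r$ times and summed over $r$, add up to $R_a$. The same operation applied to $D_{l,v,r}$ gives
\begin{equation}
(R_{0^lv}-R_{0^lv''})-(R_{0^lv'}-R_{0^lv'''})=0,
\end{equation}
because $R_a$ does not depend on the last symbol of $a$. Hence the terms of (\ref{eq:rem}) containing $g(\vec\tau_<)$ or $g(\vec\tau_v)$ vanish. By the same argument for the mirror rule, $D_{l,v,r}$ vanishes when integrated over $\vec\tau_<$ and summed over $l$. This removes the term containing $g(\vec\tau_>)$ and proves Result 3.

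\end{document}
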